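# Beyond Tree Embedding in High Dimensions: Earth Mover's Distance in Constant Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tree embedding gives an $O(\log n)$-approximation to earth mover's distance (EMD) in $O(1)$ rounds of massively parallel computation (MPC), and no tree embedding can do better. We give the first constant-round, fully scalable algorithms that break this barrier in high dimensions. In Euclidean $\mathbb R^d$ we compute an $O(\sqrt{\log n})$-approximate matching in total space $\tilde O(nd+n^{1+\epsilon})$, and near-linear space costs only an extra $\log\log n$ factor. In $\ell_1^d$, where even a single random partition loses a logarithmic factor, we estimate EMD within a factor of $\sqrt{\log n}\cdot\mathrm{poly}(\log\log n)$. We also show that, under the 1-vs-2-cycle conjecture, no constant-round algorithm achieves ratio $o(\sqrt{\log n/\log\log n})$ in general metrics.

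## 1 Introduction

Every $n$-point metric embeds into a random tree with expected distortion $O(\log n)$, and this is tight [Bar96, FRT04]. Goranci, Jiang, Kiss, Kong, Qian and Szilagyi [GJK+26] computed such an embedding of a high-dimensional Euclidean point set in $O(1)$ MPC rounds. They deduced $O(\log n)$-approximations for $k$-median, minimum spanning tree (MST) and EMD. The last of these is the minimum cost of a perfect matching between red and blue points.

For the first two problems the logarithm has since been removed [CJJ+26, OS26]. For EMD it remains the best known constant-round ratio, even in doubling metrics [BFO+26]. It is also inherent in the standard methods, since embedding EMD into $\ell_1$, through trees or otherwise, can require logarithmic distortion [KN06]. This paper asks whether the logarithm is inherent in the problem.

### 1.1 Our Results

Throughout, $\delta\in(0,1)$ is an arbitrary constant. Points have integer coordinates, and both the coordinates and $d$ are bounded by $\mathrm{poly}(n)$.

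**Euclidean Matching.** Our first algorithm outputs an explicit matching.

**Theorem 1.1 (Euclidean EMD).** *For every $\epsilon\in[1/\log n,1]$, there is an $O_\delta(1)$-round MPC algorithm with local memory $O(dn^\delta)$ and total space $\tilde O(nd+n^{1+\epsilon})$ that, given $n$ red and blue points in $\ell_2^d$, computes with high probability an $O_\delta(\sqrt{\log n}\cdot\log(2/\epsilon))$-approximate minimum-cost perfect matching.*

For constant $\epsilon$, this improves the ratio $O(\log n)$ of [GJK+26] to $O(\sqrt{\log n})$. With near-linear space, it improves the ratio $O(\log^{1.5}n)$ of [AAH+23] to $O(\sqrt{\log n}\log\log n)$.

**EMD in $\ell_1$.** Theorem 1.1 uses random partitions into parts of diameter $r$ that separate $x$ and $y$ with probability $O(\sqrt{\log n})\,\mathrm{dist}(x,y)/r$. In $\ell_1$ the best such factor is $\Theta(\log n)$ [CCG+98]. A different method passes this second barrier as well.

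**Theorem 1.2 ($\ell_1$ EMD).** *For every constant $\epsilon>0$, there is an $O_\delta(1)$-round MPC algorithm with local memory $O(dn^\delta)$ and total space $\tilde O(nd+n^{1+\epsilon})$ that, given $n$ red and blue points in $\ell_1^d$, estimates their EMD with high probability within a factor of $O_{\delta,\epsilon}(\sqrt{\log n}\,(\log\log n)^{5/2})$.*

**General Metrics.** Given all pairwise distances, MST has a constant-round $(1+\epsilon)$-approximation [OS26]. EMD behaves differently. Let $\Phi(n):=\sqrt{\log n/\log\log n}$.

**Theorem 1.3 (Hardness).** *Assume the 1-vs-2-cycle conjecture, and let $1\le\alpha=o(\Phi(n))$. No MPC algorithm with local memory $O(n^\delta)$ and polynomial total space, given the distance matrix of $n$ points, estimates EMD within a factor of $\alpha$ with probability $2/3$ in $o(\log(\Phi(n)/\alpha))$ rounds.*

We note two limitations. Theorem 1.2 returns a value and not a matching. The instances of Theorem 1.3 are not $\ell_1$ or $\ell_2$ metrics, so we do not claim that Theorems 1.1 and 1.2 are optimal.

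### 1.2 Technical Contributions

A tree embedding pays for every distance scale. Both of our algorithms pay for only $O(\log\log n)$ scales around each point.

#### 1.2.1 Proof Overview: Matching via Pruned Trees

We take $O(1)$ nested samples $S_0\supseteq S_1\supseteq\cdots$, each sparser than the last by a small power of $n$. Consider the scales well above $\mathrm{dist}(x,S_i)$ and well below $\mathrm{dist}(x,S_{i+1})$. At these scales, the neighborhood of $x$ is described accurately by a few points of $S_i$, so one machine can solve all of them together, optimally. We follow the tree only in the short windows between such ranges. The windows vary from point to point, but they do not depend on the tree, which lets us bound the expected cost of each.

#### 1.2.2 Proof Overview: Estimation via Hamming Cubes

In $\ell_1$, a random partition of diameter $r$ loses a logarithmic factor because it treats any two parts as being at distance $r$. We instead regard the parts as vertices of a Hamming cube with edge length about $r/\log n$. This preserves distances in expectation, and the cube has polylogarithmic degree.

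We then solve the transport problem on the cube, allowing mass to stay unmatched at a penalty of $\kappa\approx\sqrt{\log n}$ edges. A damped matrix-scaling equation gives a constant approximation that depends only on balls of radius $\tilde O(\kappa^2)$. The cube is known in advance, so these balls can be listed without any search. Raising the penalty from $\kappa$ to $\log n$ edges costs a factor of $\log n/\kappa$. Finally, we split a dual solution into a telescoping sum, so that the losses at different scales add instead of multiplying.

#### 1.2.3 Proof Overview: Hardness

We connect an expensive instance to a cheap one by a sequence of edge switches, each between two edges with identical deep neighborhoods. An approximation algorithm must notice one of the switches. We use that switch to follow pointers for many steps at once.

### 1.3 Related Work

Solving small transport problems at a constant number of levels goes back to algorithms for the plane [Ind07, ANOY14]. Partitions whose scale follows the distance to a subset come from Lipschitz extension [LN05]. Our Euclidean partition is the spherical-cube construction of [KORW08], with the weight function of [AK09]. Hamming sketches and the enumeration of Hamming balls are from [KOR00], and damped scaling is standard in unbalanced transport [CPSV18].

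Our hard graphs are a variant of those of Kuhn, Moscibroda and Wattenhofer [KMW16]. Such graphs were used in MPC lower bounds for component-stable algorithms [GKU19, CDP21]; we make no such assumption. Permuting the layers of isomorphic neighborhoods is an idea from finite model theory [AMSS12]. For a conditional lower bound on metric MST, see [ABJ+25].

## 2 Preliminaries

**Notations.** Let $L:=\lceil\log_2 n\rceil$. Coinciding red and blue points can be matched at no loss. We therefore let $P$ be the set of locations, and $b(x)$ the number of red points minus the number of blue points at $x$. For $c:P\to\mathbb R$, write $c(V):=\sum_{x\in V}c(x)$ and $\mathrm{mass}(c):=\sum_x|c(x)|$. The EMD is denoted $\mathrm{OPT}$.

**Truncated Transport Norms.** For a flow $f:P\times P\to\mathbb R_{\ge0}$, let $\partial f$ be its net outflow. For a pseudometric $D$ and a penalty $R:P\to[0,\infty]$, define
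$$\|c\|_{D,R}:=\min_f\Big(\mathrm{cost}_D(f)+\sum_xR(x)\,|c(x)-\partial f(x)|\Big),$$
where $\mathrm{cost}_D(f):=\sum_{x,y} f(x,y)D(x,y)$. We omit $D$ when it is $\mathrm{dist}$, and $R$ when it is $\infty$. Thus $\mathrm{OPT}=\|b\|$.

By LP duality, $\|c\|_{D,R}$ is the maximum of $\langle c,\phi\rangle$ over functions $\phi$ that are 1-Lipschitz for $D$ and satisfy $|\phi|\le R$. If $R$ is constant, shortcutting paths shows that some optimal $f$ is a fractional partial matching from the positive entries of $c$ to the negative ones.

**MPC Model.** In each round a machine computes arbitrarily on its memory, then sends and receives messages that fit in its memory. Sorting, prefix sums, aggregation by key and broadcast take $O_\delta(1)$ rounds [GSZ11].

Several of our subroutines fail with probability $n^{-5}$. When bounding an expectation, we count a cost as zero if a subroutine on which it depends has failed.

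**Nested Samples.** Let $k:=\lceil3/\delta\rceil$ and $q:=n^{1/k}$. Set $S_0:=P$ and $S_k:=\emptyset$. For $0<i<k$, the set $S_i$ keeps one fixed point, and keeps every other point of $S_{i-1}$ independently with probability $1/q$. Let $\rho_i(x):=\mathrm{dist}(x,S_i)$, so $\rho_0=0$ and $\rho_k=\infty$. With high probability,
$$\big|\{z\in S_i:\mathrm{dist}(x,z)<\rho_{i+1}(x)\}\big|=O(qL)\quad\text{for all }x\in P,\ i<k.\tag{1}$$
Indeed, for $i<k-1$, one of the $O(qL)$ points of $S_i$ closest to $x$ is kept, and for $i=k-1$ we have $|S_{k-1}|=O(qL)$. We fix samples satisfying (1) in Sections 3 and 4.

## 3 Matching via Pruned Trees

This framework works in any metric whose nonzero distances exceed $1$. It takes two inputs.

* **A $\beta$-separating tree.** This is a random sequence of nested partitions of $P$, independent of the samples. Nodes at level $j$ have diameter at most $2^j$, the root is $P$, and the leaves are at level $0$. Points $x,y$ lie in different level-$j$ nodes with probability at most $\beta\,\mathrm{dist}(x,y)/2^j$. The level of a node $v$ is written $j(v)$.
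* **Approximate nearest samples.** For each $x$ and $i<k$ we have $a_i(x)\in S_i$ with $\mathrm{dist}(x,a_i(x))\le\gamma\rho_i(x)$. Replacing $a_i(x)$ by the closest of $a_i(x),\dots,a_{k-1}(x)$, we may assume that this distance is non-decreasing in $i$.

**Phases and Pieces.** For a node $v$, let $\sigma_i(v):=\min_{x\in v}\mathrm{dist}(x,a_i(x))$ and $\sigma_k(v):=\infty$. The *index* of $v$ is the largest $i$ with $\sigma_i(v)\le2^{j(v)}$. A node of index $i$ has *phase* $2i$ if $\sigma_{i+1}(v)>2\gamma2^{j(v)}$, and phase $2i+1$ otherwise.

Towards the root, each $\sigma_i$ is non-increasing and the level grows, so the phase is non-decreasing. A *piece* is a maximal connected subtree whose nodes have the same phase. The *hub* of a node $v$ of index $i$ is $a_i(x)$, for a point $x\in v$ attaining $\sigma_i(v)$. It lies within $2^{j(v)+1}$ of every point of $v$.

**Algorithm 1.** For $t=0,\dots,2k-1$, process all pieces of phase $t$ as follows.

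1. If $t$ is odd, go through the piece bottom-up. At each node, match its unmatched points arbitrarily until they all have one color.
2. If $t$ is even, let $v$ be the top node of the piece. Assign each unmatched point of $v$ to the hub of the lowest node of the piece that contains it. Compute a maximum red-blue matching of these points that minimizes the total distance between assigned hubs.

The output is a perfect matching because $b(P)=0$.

**Lemma 3.1.** *Every even piece has $O(qL)$ distinct hubs, and the expected cost of the output is $O(k\beta\log(2\gamma))\cdot\mathrm{OPT}$.*

### 3.1 Proof of Lemma 3.1: Analysis of Algorithm 1

**Part I: Number of Hubs.** Let $v$ be the top of a piece of phase $2i$, and let $x\in v$. All hubs of the piece belong to $S_i$. Their distance from $x$ is at most $2^{j(v)+1}<\sigma_{i+1}(v)/\gamma\le\rho_{i+1}(x)$. The bound follows from (1).

**Part II: Charging to Marked Nodes.** Mark all leaves, all nodes of odd phase, and the tops of all even pieces. The *successors* of a marked node are its maximal marked proper descendants.

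Fix an optimal matching $M^*$, and let $\mathrm{cut}(u)$ count its pairs with exactly one end in $u$. Once a marked node $u$ has been processed, it contains $|b(u)|\le\mathrm{cut}(u)$ unmatched points. We claim that the output costs at most
$$\mathrm{OPT}+O\Big(\sum_{u\text{ marked}}2^{j(u)}\,\mathrm{cut}(u)\Big).\tag{2}$$

At a node of odd phase, the successors $u$ are its children, and the cost is at most $\sum_u2^{j(u)+1}|b(u)|$.

Now let $v$ be the top of an even piece, and assume by symmetry that $b(v)\ge0$. The points of a successor $u$ are all assigned to one hub $z_u$, at distance at most $2^{j(u)+2}$. Build a flow between the successors in three steps:

* Each pair of $M^*$ joining two successors sends one unit from its red end to its blue end.
* Among the pairs leaving $v$, each blue end in $v$ receives one unit from a distinct red end in $v$.
* The remaining $b(v)$ red ends of those pairs send their units to a free sink.

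The net outflow of each successor $u$ is $b(u)$. Decomposing the flow into paths and shortcutting them gives a maximum matching of the unmatched points. Its hub cost is at most
$$\sum_{xy}\big(\mathrm{dist}(x,y)+2^{j(u_x)+2}+2^{j(u_y)+2}\big)+2^{j(v)+2}\,\mathrm{cut}(v),$$
where the sum is over the pairs $xy\in M^*$ that join different successors $u_x,u_y$. The algorithm's hub cost is no larger, and its true cost exceeds its hub cost by at most $\sum_u2^{j(u)+2}|b(u)|$. Each pair of $M^*$ joins different successors of at most one marked node. Summing over $v$ proves (2).

**Part III: Levels of Marked Nodes.** Let $u\ni x$ be a marked node that is neither a leaf nor the root. Let $j$ be its level, $i$ its index and $u'$ its parent. By the definition of the index, $\sigma_{i+1}(u)>2^j$. The phase of $u'$ exceeds $2i$, so $\sigma_{i+1}(u')\le4\gamma2^j$. Since $u'$ has diameter at most $2^{j+1}$,
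$$2^j/\gamma<\rho_{i+1}(x)\le6\gamma2^j.$$

Hence every non-root marked node containing $x$ has its level in a set of $O(k\log(2\gamma))$ integers that depends only on $x$ and the samples. For a pair $xy\in M^*$, each such level $j$ contributes at most $2^j\cdot\beta\,\mathrm{dist}(x,y)/2^j$ in expectation to the sum in (2). The lemma follows. ∎

### 3.2 Proof of Theorem 1.1: MPC Implementation

After a Johnson–Lindenstrauss transform [JL84] and rescaling, $d=O(L)$ and all nonzero distances lie in $(1,\mathrm{poly}(n)]$.

**Nearest Samples.** We use Euclidean locality-sensitive hashing [DIIM04]. For each dyadic $r$, a hash made of $O(L)$ projections makes pairs at distance above $r$ collide with probability at most $n^{-10}$, and pairs at distance $r/\gamma$ with probability $n^{-O(1/\gamma)}$. We build $\tilde O(n^\epsilon)$ tables by sorting and keep the closest sample found. This gives $\gamma=O(1/\epsilon)$ with high probability.

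**The Tree.** Let $t:=\lfloor\delta L/2\rfloor$. Define $g(y):=\prod_i\cos(\pi y_i)$ on $[-\frac12,\frac12]^t$, and $g:=0$ elsewhere in $\mathbb R^t$. Draw $O(2^tL)$ independent uniform pairs $(z_h,u_h)\in[0,1)^t\times[0,1]$. A point $x$ takes the label $(h,c)$, where $h$ is the first index for which some $c\in z_h+\mathbb Z^t$ satisfies $u_h<g(x-c)^2$.

Each trial succeeds with probability $\int g^2=2^{-t}$. A point stays unlabeled with an inverse-polynomial probability that we can make negligible, and it then forms its own part. Every part lies in a unit cube.

Write $g_x:=g(x-\cdot)$. Considering the first trial accepted by $x$ or $y$, the two points get different labels with probability at most
$$\frac{\int|g_x^2-g_y^2|}{\int g^2}\le\frac{2\|g_x-g_y\|_{L_2}}{\|g\|_{L_2}}\le2\pi\|x-y\|_2 .$$
The first inequality is Cauchy–Schwarz. The second holds because the partial derivatives of $g$ are orthogonal and have norm $\pi\|g\|_{L_2}$.

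Apply this partition independently to each block of $t$ coordinates. The parts have diameter at most $\sqrt d$, and the separation probability is $O(\sqrt{\lceil d/t\rceil})\|x-y\|_2$. Take an independent copy scaled to diameter $2^j$ for each level $j$ below the root, and intersect it with all higher levels. The result is a $\beta$-separating tree with $\beta=O(\sqrt{L/\delta})$. Its description has $\tilde O(n^{\delta/2})$ words and is broadcast to all machines.

**Processing the Pieces.** Phases, hubs and the numbers $b(v)$ are computed by aggregation. For an even piece, we count the red and blue points assigned to each hub. One machine solves the resulting transportation problem and returns a basic solution, which has linear size. Prefix sums turn this solution into pairs of points.

For an odd piece, define the red and blue lists of a node $v$ by concatenating the surviving lists of its children. The first $|b(v)|$ entries of the majority color survive, and the other entries are matched in order. The offset of a child within its parent's list is a prefix sum of known numbers. Each point reads the offsets of its $O(L)$ ancestors and finds the node and position at which it is matched. One more sort forms the pairs.

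There are $2k$ phases, so the algorithm takes $O_\delta(1)$ rounds. By Lemma 3.1 and Markov's inequality, the best of $O(L)$ parallel runs has the claimed cost with high probability. ∎

## 4 Estimation in $\ell_1$ via Hamming Cubes

Assume without loss of generality that $\epsilon\le\delta$. Constants in this section may depend on both. For a small constant $c_0>0$, set
$$\kappa:=\Big\lfloor c_0\sqrt{L/\log^3L}\Big\rfloor,\qquad\alpha:=(L/\kappa)\log L=O\big(\sqrt L\log^{5/2}L\big).$$

**Sketches.** A *bit at scale $\Lambda$* maps a point to its cell in a randomly shifted grid of side $\Lambda$, and then applies a pairwise independent hash to $\{0,1\}$. If $\mathrm{dist}(x,y)=t\Lambda$, the two cells agree with probability between $1-t$ and $e^{-t}$. Hence
$$0.3\min(1,t)\le\Pr[\text{the bits of }x,y\text{ differ}]\le t/2.\tag{3}$$
A *sketch* consists of $m_0=O(L)$ independent bits at one scale. With high probability, all pairs at distance at least $\Lambda$ differ in more than $m_0/10$ bits of a sketch at scale $\Lambda$.

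### 4.1 Truncated Transport on the Cube

**Lemma 4.1.** *Let $c$ be an integer-valued function on $\{0,1\}^m$, where $m=O(L^3)$ and $\mathrm{mass}(c)\le n$. In $O(1)$ rounds and $\tilde O(n^\epsilon)$ space per nonzero entry, one can compute a flow $f$ on the support of $c$ with*
$$\mathrm{cost}_{\mathrm{Ham}}(f)+\kappa\cdot\mathrm{mass}(c-\partial f)=O(\|c\|_{\mathrm{Ham},\kappa}).$$

*Proof.* Let $N:=\|c\|_{\mathrm{Ham},\kappa}$, and note that $\mathrm{mass}(c)\le2N$. On the support of $c$, let $\mu_u:=|c(u)|$, let $w_{uv}:=\min(\mu_u,\mu_v)$, and let $\ell_{uv}$ be the Hamming distance. Write $u\sim v$ if $c(u)c(v)<0$ and $\ell_{uv}\le2\kappa$. Set
$$\lambda:=4\ln(2m),\qquad B:=\lambda\kappa,\qquad\eta:=1/(64\lambda\kappa^2).$$
At most $m^\ell$ vertices lie at distance $\ell$ from $u$, so
$$\sum_{v\sim u}e^{-\lambda\ell_{uv}/4}\le1.\tag{4}$$

**A Damped Scaling Equation.** Define
$$F(\phi)_u:=-\ln\Big(e^{-B}+\sum_{v\sim u}\frac{w_{uv}}{\mu_u}\exp\big(-\lambda\ell_{uv}+(1-\eta\ell_{uv})\phi_v\big)\Big).$$
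By (4), $F$ maps the set of vectors with entries in $[-B-1,B]$ to itself. Moreover,
$$|F(\phi)_u-F(\phi')_u|\le\max_{v\sim u}\,e^{-\eta\ell_{uv}}|\phi_v-\phi'_v|.\tag{5}$$
So $F$ has a unique fixed point $\phi$, and $|\phi_u|\le2B$. For $u\sim v$, put
$$\pi_{uv}:=w_{uv}e^{-\lambda\ell_{uv}+\phi_u+\phi_v},\qquad z_u:=\mu_ue^{\phi_u-B}.$$
We regard $\pi$ as a flow from the positive side to the negative side, and let $C$ be its cost. The fixed-point equation reads
$$\mu_u=z_u+\sum_{v\sim u}\pi_{uv}e^{-\eta\ell_{uv}\phi_v}.\tag{6}$$
With $\zeta:=1/(32\kappa)$ we have $|\eta\ell_{uv}\phi_v|\le\zeta\ell_{uv}\le1/16$. Therefore
$$\sum_u\Big|\mu_u-z_u-\sum_{v\sim u}\pi_{uv}\Big|\le4\zeta C.\tag{7}$$

**Approximation.** Applying (6) at both ends of a pair gives $\pi_{uv}\le w_{uv}e^{\zeta\ell_{uv}}$, and hence $\phi_u+\phi_v\le2\lambda\ell_{uv}$. Also $\phi_u\le\lambda\kappa$. An optimal partial matching needs only pairs with $u\sim v$. Summing these inequalities over its matched and unmatched mass gives
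$$\sum_u\mu_u\phi_u\le2\lambda N.$$

For the other direction, we use $\ln t\le s+te^{-s}$, first with $s=\lambda\ell_{uv}/4$ together with (4), and then with $s=0$. This yields
$$\sum_{\{u,v\}}\pi_{uv}(\phi_u+\phi_v)=\lambda C-\sum_{\{u,v\}}\pi_{uv}\ln\frac{w_{uv}}{\pi_{uv}}\ge\tfrac34\lambda C-\mathrm{mass}(c),$$
$$\sum_uz_u\phi_u=\sum_uz_u\Big(B-\ln\frac{\mu_u}{z_u}\Big)\ge B\sum_uz_u-\mathrm{mass}(c).$$
By (7), the sum of the two left-hand sides differs from $\sum_u\mu_u\phi_u$ by at most $8B\zeta C=\lambda C/4$. Hence
$$\tfrac12\lambda C+\lambda\kappa\sum_uz_u\le2\lambda N+2\,\mathrm{mass}(c)=O(\lambda N).$$
Since $\kappa\cdot\mathrm{mass}(c-\partial\pi)\le\kappa\sum_uz_u+C/8$ by (7), the flow $\pi$ satisfies the required bound.

**Locality.** Let $D:=2\kappa+\lceil\eta^{-1}\ln(60B\kappa)\rceil$. Fix $u$, and let $\phi'$ be the fixed point for the restriction of $c$ to the ball of radius $D$ around $u$. The two systems have the same equation at every vertex within distance $D-2\kappa$ of $u$. Apply (5) repeatedly, along a walk from $u$, until the walk has length more than $D-2\kappa$. This gives
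$$|\phi_u-\phi'_u|\le3Be^{-\eta(D-2\kappa)}\le1/(20\kappa).$$

The ball has at most $(m+1)^D=\exp(O(\kappa^2\log^3L))\le n^{\epsilon/2}$ vertices, if $c_0$ is small enough. Each $u$ lists them, fetches their entries by sorting, and computes $\phi_u$ to within $1/(10\kappa)$. The flow $f$ defined by these estimates satisfies $f_{uv}=\pi_{uv}e^{\pm1/(5\kappa)}$. Thus $\mathrm{cost}_{\mathrm{Ham}}(f)\le2C$ and $\kappa\cdot\mathrm{mass}(\partial f-\partial\pi)\le C$. ∎

### 4.2 Crossing One Window of Scales

The next lemma replaces a demand by one of small mass. Its error has two parts. The part $W$ carries the factor $\alpha$ and is computed. The part $Z$ is not computed, but it is only a constant times a norm at a much lower scale.

**Lemma 4.2.** *Let $Q\subseteq P$ have diameter at most $Lr$, and let $c:=b|_Q$. In $O(1)$ rounds one can compute a number $W$ and a function $e:Q\to\mathbb R$ with $e(Q)=c(Q)$ and $r\cdot\mathrm{mass}(e)\le W$. There is a random variable $Z\ge0$ such that, with high probability, $\|c-e\|\le W+Z$. Moreover,*
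$$\mathbb E[W]\le O(\alpha)\,\|c\|_r,\qquad\mathbb E[Z]\le O(1)\,\|c\|_{r/L}.$$

*Proof.* Let $J:=\lceil\log_2L\rceil$ and $r_j:=r/2^j$. Draw $L^22^J$ independent bits at scale $Lr$. For $0\le j\le J$, let $D_j$ be $r_j/L$ times the Hamming distance on the first $L^22^j$ bits. Then $D_{j-1}\le2D_j$, and (3) gives $0.3\,\mathrm{dist}\le\mathbb E[D_j]\le\mathrm{dist}$ on $Q$. By a Chernoff bound, with high probability,
$$\mathrm{dist}(x,y)\le7D_j(x,y)+O(r_j)\quad\text{for all }x,y\in Q\text{ and all }j.\tag{8}$$

For each $j$, choose one representative among the points that share their first $L^22^j$ bits, and move their demand to it. Apply Lemma 4.1 to the resulting function on the cube. Let $f_j$ be the flow and $e_j$ the residual demand, both on the representatives. Put
$$W_j:=\mathrm{cost}_{D_j}(f_j)+r_j\cdot\mathrm{mass}(e_j)\le O(L/\kappa)\,\|c\|_{D_j,\kappa r_j/L}.$$
Since $\mathbb E[D_j]\le\mathrm{dist}$, we have $\mathbb E[W_j]\le O(L/\kappa)\|c\|_r$. Set
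$$e:=e_0,\qquad W:=C_1\sum_{j=0}^JW_j,\qquad Z:=C_1\|c\|_{\mathrm{dist}+D_J,\,r_J}$$
for a large constant $C_1$. The bounds on the two expectations follow, using $r_J\le r/L$.

It remains to bound $\langle c-e,\phi\rangle$ for a 1-Lipschitz function $\phi$. Define
$$\phi_j(x):=\min_{y\in Q}\big(\phi(y)+7D_j(x,y)\big).$$
This function is 7-Lipschitz for $D_j$, and $|\phi-\phi_j|=O(r_j)$ by (8). Now
$$\langle c-e,\phi\rangle=\langle c,\phi-\phi_J\rangle+\sum_{j=1}^J\langle c,\phi_j-\phi_{j-1}\rangle+\langle c-e,\phi_0\rangle+\langle e,\phi_0-\phi\rangle .$$

The first term is at most $Z$ by duality. The function $\phi_j-\phi_{j-1}$ is 21-Lipschitz for $D_j$ and bounded by $O(r_j)$, so its term is $O(W_j)$. The last two terms are $O(\mathrm{cost}_{D_0}(f_0))$ and $O(r\cdot\mathrm{mass}(e))$, and so sum to $O(W_0)$. ∎

### 4.3 Splitting by Scale

Lemma 4.2 needs a single scale, whereas $\rho_i$ varies between points. We round $\rho_i$ in a way that rarely separates close points.

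**Lemma 4.3.** *For $0<i<k$, one can compute in $O(1)$ rounds values $R_i(x)$ and points $a_i(x)\in S_i$ with the following properties. With high probability, $\mathrm{dist}(x,a_i(x))\le R_i(x)\le\gamma\rho_i(x)$ for all $x$, where $\gamma=O(1)$. For all $x,y$,*
$$\mathbb E\big[(R_i(x)+R_i(y))\cdot\mathbf 1[R_i(x)\ne R_i(y)]\big]=O(\mathrm{dist}(x,y)).$$

*Proof.* For $x\in S_i$, set $R_i(x):=0$ and $a_i(x):=x$. Choose a constant $\theta\le1/10$ such that a ball of radius $\theta m_0$ in $\{0,1\}^{m_0}$ has at most $n^{\epsilon/2}$ vertices.

For each dyadic $r\ge1$, draw $O(1/\theta)$ sketches at scale $r$. Let $g_r(x)$ be the smallest Hamming distance from $x$ to a point of $S_i$ in any of these sketches, capped at $\theta m_0$. It is computed by listing Hamming balls. Draw $\tau$ uniformly from $(\theta m_0/2,\theta m_0)$. For $x\notin S_i$, let $R_i(x)$ be the least $r$ with $g_r(x)\le\tau$, and let $a_i(x)$ be a sample that witnesses this inequality.

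With high probability, every witness at scale $r$ is at distance less than $r$. By (3) and a Chernoff bound, also $g_r(x)\le\theta m_0/2$ whenever $\rho_i(x)\le\theta r/4$. This gives the first property with $\gamma=8/\theta$.

By (3), $\mathbb E|g_r(x)-g_r(y)|=O(m_0\,\mathrm{dist}(x,y)/r)$. So the tests of $x$ and $y$ at scale $r$ disagree with probability $O(\mathrm{dist}(x,y)/r)$. Let $\rho:=\min(\rho_i(x),\rho_i(y))$. If $\rho>0$, summing over $r\ge\rho$ shows that $R_i(x)\ne R_i(y)$ has probability $O(\mathrm{dist}(x,y)/\rho)$. In all cases $R_i(x)+R_i(y)\le\gamma(2\rho+\mathrm{dist}(x,y))$. The second property follows. ∎

We define two partitions of $P$. In both, the points of $S_i$ are singletons, and the other points are first grouped by their value $r=R_i(x)$.

* The *$i$-blocks* refine each group by a sketch at scale $Lr$. A block has diameter at most $Lr$.
* The *$i$-cells* refine each group by a sketch at scale $r/\gamma$. A cell has diameter less than $\rho_i(x)$ for each of its points $x\notin S_i$. By (1), it contains $O(qL)$ points of $S_{i-1}$.

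Write $r_V$ for the common value of $R_i$ on a block or cell $V$.

**Lemma 4.4.** *For every fixed $c$ and every $t\in(0,1]$,*
$$\mathbb E\sum_{i\text{-blocks }Q}\|c|_Q\|_{tr_Q}=O(\|c\|_{t\rho_i}),\qquad\mathbb E\sum_{i\text{-cells }V}\|c|_V\|_{r_V/L}=O(\|c\|_{\rho_i/L}).$$

*Proof.* Take an optimal flow for the right-hand side and delete its edges between different parts. The old residual demand now costs at most $\gamma$ times as much. Deleting one unit of flow on $xy$ costs at most the penalties at $x$ and $y$, and we show that this is $O(\mathrm{dist}(x,y))$ in expectation.

Lemma 4.3 covers the event $R_i(x)\ne R_i(y)$. If both values equal $r>0$, then by (3) the sketch separates $x$ and $y$ with probability $O(\mathrm{dist}(x,y)/r)$ for blocks and $O(L\,\mathrm{dist}(x,y)/r)$ for cells. The penalties are at most $r$ and $r/L$, respectively. If both values are $0$, the penalties vanish. ∎

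### 4.4 Proof of Theorem 1.2: The Estimator

**Algorithm 2.** Use independent randomness for different $i$.

1. Set $\hat e_0:=b$ and $\mathcal W_0:=0$.
2. For $0<i<k$, apply Lemma 4.2 to each $i$-block $Q$ with $r_Q>0$. Let $\mathcal W_i$ be the sum of the numbers $W$. Move each resulting demand $e(x)$ from $x$ to $a_i(x)$, add $b|_{S_i}$, and call the result $\hat e_i$.
3. For $i<k-1$, compute $X_i:=\sum_V\|\hat e_i|_V\|_{r_V/L}$, where $V$ ranges over the $(i+1)$-cells. Compute $X_{k-1}:=\|\hat e_{k-1}\|$.
4. Output $C_2^k\sum_{i<k}(X_i+2\mathcal W_i)$, for a large constant $C_2$.

Each $\hat e_i$ is supported on $S_i$ and sums to zero. Every norm in Step 3 therefore involves $O(qL)$ points and is computed exactly on one machine. The algorithm takes $O_\delta(1)$ rounds and $\tilde O(nd+n^{1+\epsilon})$ space.

**Analysis.** Let $T_i:=\|b\|_{\rho_i/L}$. Then $T_0=0$, $T_k=\mathrm{OPT}$, and $T_i\le\mathrm{OPT}$ for all $i$. Let $\mathcal Z_i$ be the sum of the variables $Z$ over the $i$-blocks, with $\mathcal Z_0:=0$. The moves in Step 2 cost at most $\mathcal W_i$. So Lemmas 4.2 and 4.4 give
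$$\|b-\hat e_i\|\le2\mathcal W_i+\mathcal Z_i,\qquad\mathbb E[\mathcal W_i]=O(\alpha)\,\mathrm{OPT},\qquad\mathbb E[\mathcal Z_i]=O(T_i).$$

Since $R_{i+1}\ge\rho_{i+1}$, we have $\|\hat e_i\|_{\rho_{i+1}/L}\le X_i$. Hence
$$T_{i+1}\le X_i+2\mathcal W_i+\mathcal Z_i.$$
By Markov's inequality, with probability $0.9$ we have $\mathcal Z_i\le C_2T_i$ for all $i$. Unrolling the recurrence shows that the output is then at least $\mathrm{OPT}$.

Conversely, the $(i+1)$-cells are independent of $\hat e_i$. Lemma 4.4 gives
$$\mathbb E[X_i]=O(\mathbb E\|\hat e_i\|)=O\big(\mathrm{OPT}+\mathbb E[\mathcal W_i]+\mathbb E[\mathcal Z_i]\big)=O(\alpha)\,\mathrm{OPT}.$$
So with probability $0.9$ the output is $O(\alpha)\,\mathrm{OPT}$. The median of $O(L)$ parallel runs succeeds with high probability. ∎

## 5 Hardness in General Metrics

The *1-vs-2-cycle conjecture* states that, for every constant $\delta'<1$, distinguishing one $N$-cycle from two $N/2$-cycles takes $\Omega(\log N)$ rounds with local memory $O(N^{\delta'})$ and polynomial total space. We take the conjecture in its usual form, which allows randomized, non-uniform algorithms.

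The notation of this section is independent of the previous ones. For a small constant $c>0$, let
$$k:=\lfloor c\,\Phi(N)\rfloor,\qquad q:=k^3,\qquad g:=2k+3,\qquad M:=Nq^{10k^2}=N^{1+O(c^2)}.$$

### 5.1 A Sequence of Switches

**Type Systems.** A *type system* is a tree whose nodes, called types, have weights $\mu(\tau)>0$. Adjacent types have positive integer degrees satisfying $\mu(\tau)\deg(\tau,\tau')=\mu(\tau')\deg(\tau',\tau)$.

All types are $\sim_0$-equivalent. We write $\tau\sim_{i+1}\tau'$ if $\tau$ and $\tau'$ have the same total degree into every $\sim_i$-class. Each of these relations refines the previous one.

**Lemma 5.1.** *There is a type system with adjacent types $\mathsf a\sim_k\mathsf b$ such that $\mu(\mathsf a)=\deg(\mathsf a,\mathsf b)=1$. Its total weight is at most $(1+1/q)^{k+1}$, its total degrees are at most $q^{k+1}$, and its weights are multiples of $q^{-(k+1)(k+2)/2}$.*

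*Proof.* System $0$ has two types, with $\deg(\mathsf a,\mathsf b)=1$ and $\deg(\mathsf b,\mathsf a)=q$. To form system $j+1$, attach a new type $\tau^+$ to every type $\tau$ of total degree below $q^{j+1}$. Choose $\deg(\tau,\tau^+)$ to raise that total to $q^{j+1}$, and set $\deg(\tau^+,\tau):=q^{j+2}$. Then $\mu(\tau^+)\le\mu(\tau)/q$, and the numerical claims follow.

We show by induction on $i$ that $\tau\sim_i\tau'$ in system $j$ implies $\tau\sim_{i+1}\tau'$ in system $j+1$. For $i=0$, all old types now have the same total degree.

Let $i\ge1$. The old neighbors of $\tau$ and $\tau'$ can be paired within old $\sim_{i-1}$-classes, and by induction paired types are $\sim_i$-equivalent in the new system. The two types have equally many new neighbors. Also by induction, $\tau\sim_i\tau'$ in the new system, which gives $\tau^+\sim_i\tau'^+$ when these types exist. This proves the implication.

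Hence $\mathsf a\sim_k\mathsf b$ in system $k$. ∎

**Switches and Branches.** To *switch* two edges $x_1y_1$ and $x_2y_2$, where $x_1,x_2$ are red, is to replace them by $x_1y_2$ and $x_2y_1$. Suppose that the two edges are at distance at least $g$. A new cycle either contains an old path between the two edges, or uses both new edges and contains an old $x_1$–$y_1$ path. Therefore:

> $(\ast)$ Every new cycle is longer than $g$, or longer than some old cycle through $x_1y_1$.

In a graph of girth at least $g$, the *depth-$i$ branch* at $y$ away from a neighbor $x$ is the rooted tree of non-backtracking walks from $y$ that have length at most $i$ and do not start with $x$.

**Lemma 5.2.** *There are red-blue bipartite graphs $\Gamma_0,\dots,\Gamma_H$, with $H\le M$, and a rooted tree $F$ with at most $q^{2k^2}$ vertices, with the following properties. The graphs have girth at least $g$ and share a vertex set with $(1+O(k^{-2}))M$ vertices of each color.*

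1. *Some union of components of $\Gamma_0$ has at least $M/2$ more red than blue vertices.*
2. *$\Gamma_H$ has a matching of size $(1-O(k^{-2}))M$.*
3. *$\Gamma_{h+1}$ is obtained from $\Gamma_h$ by switching two edges at distance at least $g$. For both edges, the depth-$k$ branch at the blue end away from the red end is isomorphic to $F$.*

*Proof.* Realize Lemma 5.1 as a multigraph $G$ with $M\mu(\tau)$ vertices of each type $\tau$. Color red the types at even distance from $\mathsf a$, and color the others blue. Each adjacent pair of types has at least $q^{9k^2}$ edges, while at most $q^{3k^2}$ edges lie within distance $g$ of any given edge.

As in [ES63], while the girth is below $g$, switch an edge of a shortest cycle with a distant edge joining the same two types. By $(\ast)$, this reduces the number of cycles of that length and creates no shorter ones. So we may assume that $G$ has girth at least $g$.

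Let $\Gamma_0$ be the disjoint union of $G$ and a copy $\bar G$ with the colors exchanged. Property 1 holds because $G$ has $M$ vertices of type $\mathsf a$ and $O(M/k^2)$ others.

Repeatedly take an unswitched $\mathsf a$–$\mathsf b$ edge of $G$ and an unswitched $\mathsf a$–$\mathsf b$ edge of $\bar G$ at distance at least $g$, and switch them. This can continue until at most $q^{3k^2}$ such edges remain on each side. By $(\ast)$, the girth stays at least $g$. Each switch joins two previously unused vertices of type $\mathsf a$, which gives Property 2.

Since $\mathsf a\sim_k\mathsf b$, the switches preserve the number of neighbors that each vertex has in each $\sim_k$-class. Now let $i\le k$, and let $xy$ and $x'y'$ be edges in any two of the graphs, with $y\sim_iy'$ and, if $i\ge1$, $x\sim_{i-1}x'$. Then the depth-$i$ branches at $y$ away from $x$ and at $y'$ away from $x'$ are isomorphic. Indeed, we can pair the remaining neighbors of $y$ and $y'$ within $\sim_{i-1}$-classes and use induction on $i$. Taking $i=k$ gives Property 3. ∎

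### 5.2 Proof of Theorem 1.3: Following Pointers

Suppose that a $T$-round algorithm returns a value in $[\mathrm{OPT},\alpha\,\mathrm{OPT}]$ with probability $2/3$, where $T\ge1$.

Let $\Gamma_h^+$ consist of $\Gamma_h$, $4N-2$ dummy copies of $F$, and isolated vertices that balance the colors. The added vertices number $O(M/k^2)$, so the total is $n=\Theta(M)$. For small $c$, the local memory $n^\delta$ is at most $N^{\delta'}$ for some $\delta'<1$. Give $\Gamma_h^+$ its shortest-path metric truncated at $R:=\lceil10\alpha\rceil=o(k)$.

**A Detectable Switch.** By Lemma 5.2, the EMD of $\Gamma_0^+$ is at least $RM/2\ge5\alpha M$. The EMD of $\Gamma_H^+$ is at most $M+O(RM/k^2)\le2M$.

Let $p_h$ be the probability that the algorithm outputs more than $3\alpha M$ on a random relabeling of $\Gamma_h^+$. Then $p_0\ge2/3$ and $p_H\le1/3$, so $p_h-p_{h+1}\ge1/(3n)$ for some $h$. Fix this $h$. Polynomially many parallel runs, on independent relabelings, distinguish any copy of $\Gamma_h^+$ from any copy of $\Gamma_{h+1}^+$ with high probability in $O(T)$ rounds.

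**Encoding a Permutation.** Let $\sigma$ be a permutation of a set $X$ of size $2N$, and suppose that we have tables of $\sigma^i$ for all $|i|\le R$. We show how to test whether $\sigma^j(s)=t$, for any $s,t\in X$ and $j\le(k-1)/2$.

The graph $\Gamma_h^+$ contains $4N$ disjoint copies of $F$: the dummies and the two branches of the next switch. Index them by $X\times\{0,1\}$, giving the two branches the indices $(s,0)$ and $(s,1)$. Define permutations $\tau_1,\dots,\tau_k$ of the indices as follows.

* The first $j$ apply $\sigma$ to the first coordinate.
* The next one exchanges $(t,0)$ and $(t,1)$.
* The following $j$ apply $\sigma^{-1}$ to the first coordinate.
* The remaining ones are the identity.

For each edge of $F$ from a node $p$ at depth $i-1$ to its child $p'$, join copy $\iota$ of $p$ to copy $\tau_i(\iota)$ of $p'$. Keep all other edges.

The product $\tau_k\cdots\tau_1$ exchanges $(s',0)$ and $(s',1)$, where $s'=\sigma^{-j}(t)$, and fixes all other indices. If $s'=s$, the root of each branch now leads to the outside edges of the other branch, so the new graph is isomorphic to $\Gamma_{h+1}^+$. Otherwise only two dummies are affected, and it is isomorphic to $\Gamma_h^+$.

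It remains to compute the truncated metric. Inside the copies of $F$, a walk stays on one trajectory of the permutations $\tau_i$. It can enter or leave these copies only at depth $0$ or $k$, with index $(s,0)$ or $(s,1)$. So the ball of radius $R$ around a vertex is a fixed function of the entries $\sigma^i(x)$, $|i|\le R$, for at most two elements $x$: the element $s$, and the element that indexes the vertex. The distance matrix is therefore computed in $O(1)$ rounds.

Testing all triples $(s,t,j)$ in parallel yields the tables of $\sigma^{\pm j}$ for all $j\le(k-1)/2$ in $O(T)$ rounds.

**Solving 1-vs-2-Cycle.** Let $X$ be the set of directed edges of the input, and let $\pi$ map $(u,v)$ to $(v,w)$, where $w\ne u$. The input has two cycles exactly when $\pi^{N/2}$ is the identity.

Start with $\sigma=\pi$, whose tables take $O(\log R)$ rounds to compute. Let $\lambda:=\lfloor(k-1)/(2R)\rfloor$. One application of the procedure above gives the tables needed to replace $\sigma$ by $\sigma^\lambda$. Repeating this, and multiplying in one base-$\lambda$ digit of $N/2$ each time, we obtain $\pi^{N/2}$ in $O(T\log N/\log\lambda)$ rounds.

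Since $\lambda=\Theta(\Phi(n)/\alpha)$, this is $o(\log N)$ whenever $T=o(\log(\Phi(n)/\alpha))$, contradicting the conjecture. ∎
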